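\documentclass[aps,prd,onecolumn]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\De}{\Delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\cH}{{\cal H}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cE}{{\cal E}}

\begin{document}

\title{Non-perturbative S matrix for effective particles and their bound states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The equation of the renormalization group procedure for effective particles is
shown to have an exact solution, at every scale $\lambda$ and for every value of
the coupling constants, in cubic scalar theories in $3+1$ dimensions with a fixed
lower bound on plus momenta. A second-order mass counterterm makes the solution
converge when the ultraviolet cutoff $\De$ is removed. Scattering states are
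constructed for any number of particles with isolated masses, bound states
included. The bare and effective Hamiltonians are proved to give the same S
matrix, whose wave-packet matrix elements converge with an error $O(\De^{-1/4})$.
\end{abstract}
\maketitle

\section{Introduction}

The renormalization group procedure for effective particles (RGPEP) \cite{Glazek}
grew out of similarity renormalization \cite{GW} and flow equations
\cite{Wegner}. It is meant to supply one light-front Hamiltonian for both binding
and scattering. Wi\k{e}ckowski \cite{W} showed that the bare Hamiltonian $H^\De$
and the effective Hamiltonian give the same S matrix in each order of
perturbation theory, and inferred that RGPEP counterterms make the S matrix
finite. His derivation assumes asymptotic conditions for the bare and effective
fields, and it excludes the scattering of bound states.

Independence of the scale has also been checked at low orders in a model based on
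Yukawa theory \cite{MW,Serafin}. The recent effective Hamiltonians for Yukawa
theory and QCD are of second order \cite{SGL}, and the existence of their exact
counterparts is left open. Ekstein's theorem \cite{Ekstein,CP} says that a
unitary transformation preserves the S matrix if it satisfies an asymptotic
condition, but the transformation must first be constructed and the condition
verified. Bach and Bru \cite{BB} proved global existence of the double-commutator
flow for bounded operators and for a class of quadratic Hamiltonians. They also
showed that for unbounded operators it can blow up at a finite value of the flow
parameter. Cutoffs have been removed by other methods in the Nelson, Galilean Lee
and Eckmann models \cite{Nelson,Schrader,Eckmann}, and there is a scattering
theory for models of this kind \cite{Albeverio,Ammari}. These works do not
construct the RGPEP Hamiltonians.

This article answers three questions without expanding in the coupling constants.
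Does the effective Hamiltonian exist at every scale, also when $\De\to\infty$?
Does it give the same S matrix as the bare Hamiltonian when the colliding objects
are bound states? Does this S matrix have a limit when $\De\to\infty$? I prove
that the answers are positive for cubic scalar theories in $3+1$ dimensions. The
asymptotic conditions are derived along the way. At fixed regularization, the
proof also covers general polynomial interactions of bosons.

A cutoff $k^+\ge\ve>0$ is kept throughout. It limits the number of particles at a
given total $P^+$, but $P^+$ is arbitrary and no other truncation of the Fock
space is made. The theorem is stated at the end of Sec.~\ref{sec:eff}.

\section{RGPEP}\label{sec:rgpep}

Consider finitely many real scalar fields with masses $m_\alpha>0$ and the
interaction $g_{\alpha\beta\gamma}\phi_\alpha\phi_\beta\phi_\gamma/3!$, with $g$
real and symmetric. Momenta are $k=(k^+,k^\perp)$ with $k^+\ge\ve$, and
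$[a_{\alpha k},a^\dagger_{\beta p}]=\delta_{\alpha\beta}\delta^3(k-p)$. With
species indices summed,
\begin{align}
H^\De&=H_f+Y^\De+Y^{\De\dagger}+\Sigma^\De,\qquad
H_f=\int d^3k\,\frac{k^{\perp2}+m_\alpha^2}{k^+}\,a^\dagger_{\alpha k}a_{\alpha k},
\label{H}\\
Y^\De&=\frac12\int d^3k_1d^3k_2\,
\frac{g_{\alpha\beta\gamma}\,r_\De(\kappa)}{\sqrt{16\pi^3k_1^+k_2^+p^+}}\,
a^\dagger_{\alpha k_1}a^\dagger_{\beta k_2}a_{\gamma p},\\
\Sigma^\De&=\int\frac{d^3p}{p^+}\left[c_{\gamma\gamma'}(p^+)
+\frac{g_{\alpha\beta\gamma}g_{\alpha\beta\gamma'}}{32\pi^3}
\int dx\,d^2\kappa\,\frac{r_\De^2(\kappa)}{\kappa^2+1}\right]
a^\dagger_{\gamma p}a_{\gamma'p}.\label{ct}
\end{align}
Here $p=k_1+k_2$, $x=k_1^+/p^+\in[\ve/p^+,1-\ve/p^+]$ and
$\kappa=k_1^\perp-xp^\perp$. The regulator is $r_\De(\kappa)=r(\kappa/\De)$, where
$\De\ge1$ and $r$ is real, even, smooth and compactly supported, with $r(0)=1$.
The finite part $c$ of the counterterm is any measurable, locally bounded
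Hermitian matrix. A unit of mass has been fixed.

Effective particles are defined by $a_t=U_taU_t^\dagger$, with $t=\lambda^{-4}$.
Their Hamiltonian, written with $a$ in place of $a_t$, is
$\cH_t=U_t^\dagger H^\De U_t=H_f+V_t$. I use the non-perturbative form of the
RGPEP equations \cite{Glazek},
\be
V_t'=-\Pi D^2V_t+[G_t,V_t],\qquad G_t=D\Pi V_t,\qquad U_t'=-U_tG_t,\quad U_0=1.
\label{flow}
\ee
In these equations $D=[H_f,\cdot\,]$, and $\Pi$ multiplies each normal-ordered
term by the square of the plus momentum that it annihilates. The rest of this
section makes these operations precise.

All operators commute with $P^+$. It therefore suffices to work on the subspace
$\cF_K$ where $P^+\le K$, for arbitrary $K$. It contains at most $K/\ve$
particles. The operator norm on it is written $\|\cdot\|_K$ or $\|\cdot\|$.
Positive constants $C$ and $c_0$ may depend on $K$, $\ve$, $r$ and the parameters
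of the theory, but not on $\De$.

Let $v$ be a bounded operator that commutes with $P^+$, with blocks $v_{mn}$ from
$n\ge1$ to $m\ge1$ particles. The normal-ordered operator $W(v)$ with kernel $v$
is the sum over $m,n$ and the number $l$ of spectators of
$\binom{m+l}{l}^{1/2}\binom{n+l}{l}^{1/2}\,{\rm Sym}\,(v_{mn}\otimes1_l)$.
The terms with $l=0$ give $v$, and a spectator carries plus momentum at least
$\ve$. Thus $W=1+N$ with $\|Nv\|_K\le C\|v\|_{K-\ve}$. In particular $N$ is
nilpotent and $W^{-1}$ is bounded. Since $\Pi=WP^{+2}W^{-1}$,
\be
\Pi A=P^{+2}A+LA,\qquad L=[N,P^{+2}]W^{-1},\qquad \|LA\|_K\le C\|A\|_{K-\ve}.
\label{tri}
\ee
The RGPEP form factors are inserted by $f_t=e^{-t\Pi D^2}=W\cE_tW^{-1}$, where
\be
\cE_tv=\int\frac{d\theta}{\sqrt{4\pi t}}\,e^{-\theta^2/4t}\,
e^{i\theta P^+H_f}\,v\,e^{-i\theta P^+H_f}.\label{avg}
\ee
The map $W$ commutes with free evolution, so $D$ commutes with $\Pi$, $L$ and
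$f_t$. Integration by parts in $\theta$ gives
\be
\|D^jf_tA\|\le Ct^{-j/2}\|A\|,\qquad 0\le j\le4.\label{smooth}
\ee

Suppose that each $v_{mn}$ is a momentum-conserving delta function times a
coefficient. At fixed total momentum it is an integral operator. Its norm is thus
at most the supremum, over the total momentum, of the $L^2$ norm of the
coefficient in the other variables. I refer to this as the Hilbert--Schmidt bound.

Call $W(v)$ \emph{regular} if its coefficients have three properties. They depend
on transverse momenta only through differences of the ratios $k^\perp/k^+$ of the
$m+n$ legs. They vanish if any such difference exceeds some fixed bound. They are
measurable and bounded, together with each of their transverse derivatives.

For finite $\De$ the interaction in (\ref{H}) is regular. The operations $D$,
$\Pi$ and $f_t$ multiply coefficients by functions that preserve regularity. The
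commutator of two regular operators is also regular. Indeed, by Wick's theorem it
is a sum of terms in which the two vertices share at least one line. One shared
line absorbs the extra delta function and ties together the ratios $k^\perp/k^+$
at the two vertices. The other shared lines are integrated over a bounded set.

Let $\cC$ be the norm closure of the regular operators. It is a Banach space,
closed under commutators, $\Pi$ and $f_t$. On $\cC$ free evolution is a strongly
continuous group with generator $iD$, and $f_t$ is a strongly continuous
semigroup. I solve Eq.~(\ref{flow}) in $\cC$.

\section{Exact effective Hamiltonians}\label{sec:flow}

\paragraph*{Local solution.}
Following a standard method for parabolic equations \cite{FK}, put
\be
|A|_t=\sum_{j=0}^4t^{j/2}\|D^jA\|,\qquad
I_t(A,B)=\int_0^tds\,f_{t-s}[D\Pi A_s,B_s].
\ee
Functions of $t>0$ are taken to be continuous in the graph norm of $D^4$. For
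$0\le a<1/2$,
\be
|I_t(A,B)|_t\le C_a\,t^{1/2-a}\sup_{s\le t}\,s^a|A_s|_s|B_s|_s.\label{bil}
\ee
To see this, let the supremum be $1$. The Leibniz rule gives
$\|D^j[D\Pi A_s,B_s]\|\le Cs^{-a-(j+1)/2}$ for $j\le3$. For $s<t/2$ let all
powers of $D$ act on $f_{t-s}$, and for $s>t/2$ let at most one do so. Then
(\ref{smooth}) and integration over $s$ give (\ref{bil}).

Let $V_0\in\cC$ be Hermitian with $\|V_0\|\le M_0$. By (\ref{bil}) with $a=0$,
the equation
\be
V_t=f_tV_0+I_t(V,V)\label{mild}
\ee
is solved by contraction for $t\le c_0M_0^{-2}$. The solution is Hermitian,
satisfies $\sup_t|V_t|_t\le CM_0$, and is Lipschitz in $V_0$ in this norm. It is
unique among solutions for which this norm is finite. The commutator in $I_t$ is
continuous in the graph norm of $D^2$, so for $t>0$ the solution is $C^1$ and
satisfies (\ref{flow}).

\paragraph*{First two orders.}
The norm of the initial interaction diverges with $\De$. To obtain a uniform
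result I separate the singular terms and solve for a remainder, as is done for
singular stochastic equations \cite{DPD}:
\be
V_t=V_t^{(1)}+V_t^{(2)}+R_t,\qquad V_t^{(1)}=f_t(Y^\De+Y^{\De\dagger}),\qquad
V_t^{(2)}=f_t\Sigma^\De+I_t(V^{(1)},V^{(1)}).
\ee
For $\De=\infty$ define $V^{(1)}$ and $V^{(2)}$ by putting $r_\De=1$ in the
coefficients given below. Write $\delta A=A^\De-A^\infty$ and
$\ell_t=1+|\ln t|$. I claim that for $0<t\le1$
\be
|V^{(1)}_t|_t\le Ct^{-1/4},\quad |V^{(2)}_t|_t\le C\ell_t,\quad
|\delta V^{(1)}_t|_t\le C\De^{-1/2}t^{-3/8},\quad
|\delta V^{(2)}_t|_t\le C\De^{-1/2}t^{-1/8}.\label{low}
\ee
All plus momenta lie in $[\ve,K]$. At each vertex the change $E$ of free energy
is therefore a linear function of $\kappa^2$, with bounded intercept and with
slope bounded away from $0$ and $\infty$ in modulus. Consequently
\be
\int d^2\kappa\,F(E)\le C\int_{\mathbb R}dE\,F(E)\quad(F\ge0),\qquad
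|r_\De-1|^2\le C\frac{|\kappa|}{\De}\le C\,\frac{1+|E|^{1/2}}{\De}.\label{kin}
\ee
By the Hilbert--Schmidt bound,
$\|D^jV^{(1)}_t\|^2\le C\int dE\,E^{2j}e^{-c_0tE^2}\le Ct^{-j-1/2}$. For
$\delta V_t^{(1)}$, Eq.~(\ref{kin}) adds a factor $C\De^{-1}t^{-1/4}$. This
proves the first-order bounds.

Terms of $V^{(2)}_t$ with one contraction are trees with vertices $a$ and $b$.
Let $p_a$, $p_b$ and $p$ be the plus momenta passing through the two vertices and
through the whole term. The coefficient is a bounded function of plus momenta
times $r_\De(\kappa_a)r_\De(\kappa_b)\beta_t$, where
\be
\beta_t(E_a,E_b)=(p_a^2E_a-p_b^2E_b)\int_0^tds\,
e^{-s(p_a^2E_a^2+p_b^2E_b^2)-(t-s)p^2(E_a+E_b)^2}.
\ee
Write ${\bf E}=(E_a,E_b)$. Then
$\beta_t({\bf E})=t^{1/2}\beta_1(t^{1/2}{\bf E})$. Splitting the integral at
$s=1/2$ shows that
$|\beta_1|\le C(1+|{\bf E}|)^{-1}e^{-c_0(E_a+E_b)^2}$. Hence
\be
\int d^2{\bf E}\,(E_a+E_b)^{2j}\,|{\bf E}|^\nu\,|\beta_t|^2\le Ct^{-j-\nu/2},
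\qquad \nu=0,\tfrac12.\label{tree}
\ee
At fixed plus momenta and total momentum, $\kappa_a$ and $\kappa_b$ parametrize
the external transverse momenta of a tree. The parametrization is affine with
bounded coefficients, so its Jacobian is bounded. The Hilbert--Schmidt bound,
(\ref{kin}) and (\ref{tree}) now give (\ref{low}) for the trees.

The term with two contractions is a self-energy. Put
$\omega=(\kappa^2+m_\alpha^2)/x+(\kappa^2+m_\beta^2)/(1-x)-m_\gamma^2$, and define
$\omega'$ with $m_{\gamma'}$ in place of $m_\gamma$. Together with
$f_t\Sigma^\De$, this term has the coefficient
\be
\frac{e^{-t(m_\gamma^2-m_{\gamma'}^2)^2}}{p^+}\left\{c_{\gamma\gamma'}+
\sum_{\alpha\beta}\frac{g_{\alpha\beta\gamma}g_{\alpha\beta\gamma'}}{32\pi^3}
\int dx\,d^2\kappa\,r_\De^2\left[\frac1{\kappa^2+1}-
\frac{(\omega+\omega')(1-e^{-2t\omega\omega'})}{2x(1-x)\,\omega\omega'}\right]\right\}.
\ee
Since $x(1-x)\omega=\kappa^2+O(1)$, the square bracket is bounded in modulus by
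$C(1+\kappa^2)^{-2}+C(1+\kappa^2)^{-1}e^{-c_0t\kappa^4}$. The integral of this
function is at most $C\ell_t$. With the weight
$|r_\De^2-1|\le C(|\kappa|/\De)^{1/2}$ it is at most $C\De^{-1/2}t^{-1/8}$. On
one-body terms $D$ is bounded. This completes the proof of (\ref{low}), which
also shows that the operators with $\De=\infty$ lie in $\cC$.

\paragraph*{Remainder.}
Equation (\ref{mild}) becomes
\be
R=I(V^{(1)},V^{(2)}+R)+I(V^{(2)}+R,\,V^{(1)}+V^{(2)}+R).
\ee
Use (\ref{bil}), (\ref{low}) and $\ell_s\le C\ell_t(t/s)^{1/16}$ for
$s\le t\le1$. On the ball $\sup_{t\le t_0}|R_t|_t\le1$ the right-hand side has
$|\cdot|_t$ norm at most $Ct^{1/4}\ell_t$, and Lipschitz constant at most
$Ct_0^{1/4}$. It is thus a contraction for a small $t_0$ that does not depend on
$\De\le\infty$. Replacing $\De$ by $\infty$ changes it by at most $C\De^{-1/2}$,
by (\ref{bil}) with $a=7/16$. For $t\le t_0$ it follows that
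\begin{gather}
|R_t|_t\le Ct^{1/4}\ell_t,\label{rem}\\
|V_t^\De|_t\le Ct^{-1/4},\qquad |V_t^\De-V_t^\infty|_t\le C\De^{-1/2}t^{-3/8}.
\label{main}
\end{gather}
The limit $V_t^\infty$ satisfies (\ref{mild}) started at any positive $t$, and
hence satisfies (\ref{flow}).

\paragraph*{All scales.}
The solution extends to every interval $(0,T]$, and (\ref{main}) holds there with
$C$ depending on $T$. The proof is by induction on $K$ in steps of $\ve$. For
$K<\ve$ there is only the vacuum. By uniqueness, a solution on $\cF_K$ restricts
to the solution on $\cF_{K-\ve}$, for which I assume the claim. Equations
(\ref{flow}) and (\ref{tri}) give, as $\sigma\downarrow0$,
\be
V_{t+\sigma}=e^{\sigma G_t}(\cE_\sigma V_t)e^{-\sigma G_t}-\sigma LD^2V_t+o(\sigma).
\ee
The generator $G_t$ is anti-Hermitian, and $\cE_\sigma$ is an average of unitary
conjugations. The first term therefore has norm at most $\|V_t\|_K$. This bounds
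the upper right derivative of $\|V_t\|_K$, and so
\be
\|V_t\|_K\le\|V_{t_0}\|_K+C\int_{t_0}^tds\,\|D^2V_s\|_{K-\ve}.\label{apriori}
\ee
By the induction hypothesis the right-hand side is bounded for $t\le T$,
uniformly in $\De$. The local solution can thus be restarted on overlapping
intervals of fixed length, finitely many of which cover $[t_0,T]$. Its
boundedness and Lipschitz continuity carry both parts of (\ref{main}) to $T$.

\paragraph*{Unitary transformation.}
Equation (\ref{main}) gives $\|G_t\|\le Ct^{-3/4}$ and
$\|\delta G_t\|\le C\De^{-1/2}t^{-7/8}$. Both are integrable at $t=0$. The Dyson
series for $U_t$ therefore converges to a unitary operator, also for
$\De=\infty$, and
\be
\|U_t-1\|\le Ct^{1/4},\qquad\|U_t^\De-U_t^\infty\|\le C\De^{-1/2}.\label{U}
\ee
For $t>0$ the operator $G_t$ is in the domain of $D$, so it preserves the domain
of $H_f$. Equation (\ref{flow}) then gives
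$\partial_t(\cH_t-i)^{-1}=[G_t,(\cH_t-i)^{-1}]$. Thus $U_t\cH_tU_t^\dagger$ is
independent of $t$. For finite $\De$ it equals $H^\De$, because $V_t\to V_0$ in
norm. For $\De=\infty$ it defines a self-adjoint operator $H^\infty$. Taking
$t=1$ and using Duhamel's formula, one finds
\be
\|e^{-i\tau H^\De}-e^{-i\tau H^\infty}\|\le C(1+|\tau|)\De^{-1/2},
\qquad\tau=x^+/2.\label{evol}
\ee

\section{Scattering in terms of $H^\De$}\label{sec:bare}

The bound (\ref{evol}) grows with time and does not by itself control the S
matrix. What is needed is a rate of approach to the scattering states that is
uniform in $\De$. I use products of exact one-particle states, as in Haag--Ruelle
theory \cite{HR}, together with Cook's method \cite{Cook}.

\paragraph*{Physical particles.}
Let $b_i$ be the transverse positions of the constituents, and put
\be
\xi_i=k_i^+/P^+,\qquad\bar b=\sum_i\xi_ib_i,\qquad
\varrho=\sum_i\xi_i\langle b_i-\bar b\rangle,\qquad
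\langle y\rangle=(1+y^2)^{1/2}.
\ee
The operator $\varrho$ measures the size of a state, since
$|b_i-\bar b|\le K\varrho/\ve$. Elements of $\cC$ commute with $P^+$, $P^\perp$
and the transverse boosts $P^+\bar b$, and so does $U_t$. On the complement of
the vacuum one therefore has $H^\De=[P^{\perp2}+M^2(P^+)]/P^+$. The operators
$M^2$, $U_t$ and $\varrho$ act only on the internal variables at each $P^+$.

A \emph{physical particle} is an eigenvector of $M^2(P^+)$ with an isolated
eigenvalue of finite multiplicity. This definition does not distinguish dressed
quanta from bound states. Let $\mathfrak h$ be the closed space of such states,
with arbitrary wave functions of $P^+$ and $P^\perp$.

A \emph{window} consists of a bounded measurable set $J$ of values of $P^+$, an
interval $[\mu_1,\mu_2]$ and numbers $d_0,\varrho_0>0$, with the following
properties for almost all $P^+\in J$. The spectrum of $M^2$ stays at distance at
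least $d_0$ from $\mu_1$ and $\mu_2$. The spectral projection $q$ on the interval
has finite rank. Finally, $\|1_{\varrho>\varrho_0}\,q\|\le1/4$. Countably many
windows with rational parameters cover all physical particles. Hence the
\emph{packets}
\be
\psi=\chi(2P^\perp/P^+)\,q(P^+)\,u(P^+)\label{packet}
\ee
span a dense subspace of $\mathfrak h$. Here $u$ is a square-integrable family of
internal vectors supported in $J$, and $\chi$ is a smooth, compactly supported
function of the transverse velocity.

Given a window for $\De=\infty$, Eqs.~(\ref{main}) and (\ref{U}) show that its
conditions hold for all large $\De$, with $d_0/2$ and $1/2$ in place of $d_0$ and
$1/4$. Indeed, $q$ is a contour integral of the resolvent over the circle with
diameter $[\mu_1,\mu_2]$, and so $\|q^\De-q^\infty\|\le C\De^{-1/2}$. Keeping
$\chi$ and $u$ fixed in (\ref{packet}) defines corresponding packets $\psi^\De$.
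In the next two steps $\De$ is finite. It is either fixed, or it runs over large
values with packets chosen in this way. Constants may now depend on the packets.

\paragraph*{Size of a physical particle.}
I show that
\be
\|\varrho\,q\|\le C\label{size}
\ee
by a commutator argument related to that of Combes and Thomas \cite{CT}. Let
$h=P^+H_f-P^{\perp2}+1\ge1$, so that $[h,G_s]=P^+DG_s$. Up to a constant factor,
$h^{1/4}=\int_0^\infty d\sigma\,\sigma^{-3/4}h(h+\sigma)^{-1}$. The commutator of
$h(h+\sigma)^{-1}$ with $G_s$ has norm at most
$\min(2\|G_s\|,\|[h,G_s]\|/\sigma)$. By (\ref{main}),
\be
\|[h^{1/4},G_s]\|\le C\|G_s\|^{3/4}\|DG_s\|^{1/4}\le Cs^{-7/8}.
\ee
This is integrable, so the Dyson series gives $\|h^{1/4}U_1h^{-1/4}\|\le C$. Also
$M^2=U_1(h-1+P^+V_1)U_1^\dagger$ with $\|V_1\|\le C$. For $z$ on the contour it
follows that
\be
\|h^{1/4}(M^2-z)^{-1}\|\le C.\label{quarter}
\ee

Define $\varrho_\eta$ by replacing $\langle y\rangle$ with
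$\langle y\rangle/(1+\eta\langle y\rangle)$ in $\varrho$, where $0<\eta\le1$. Its
first and second derivatives are bounded uniformly in $\eta$. In each Fock sector
$h$ is a uniformly elliptic second-order operator in the relative positions, with
coefficients that do not depend on them. Thus $[h,\varrho_\eta]h^{-1/2}$ and its
adjoint are uniformly bounded. Interpolation gives
$\|h^{-1/4}[h,\varrho_\eta]h^{-1/4}\|\le C$.

The counterterm commutes with $\varrho_\eta$. The vertex $Y^\De$ replaces a
particle at $b$ with two particles at $b+(1-x)y$ and $b-xy$. Its amplitude is a
bounded function of plus momenta times
$\check r_\De(y)=\De^2\check r(\De y)$, where $\check r$ is the Fourier transform
of $r$. It leaves $\bar b$ fixed and changes $\varrho_\eta$ by at most $|y|$.
Hence
\be
\|[Y^\De,\varrho_\eta]\|^2\le C\int d^2y\,y^2|\check r_\De(y)|^2
=C\int d^2y\,y^2|\check r(y)|^2.
\ee
Insert these bounds and (\ref{quarter}) into
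$[\varrho_\eta,(M^2-z)^{-1}]=(M^2-z)^{-1}[M^2,\varrho_\eta](M^2-z)^{-1}$.
Integration over the contour gives $\|[\varrho_\eta,q]\|\le C_1$, uniformly in
$\eta$ and $\De$.

Take a unit vector $u=qu$ and put $w=q\varrho_\eta u$. Then
$\|\varrho_\eta u-w\|\le C_1$, and
\be
\|w\|\le\|1_{\varrho\le\varrho_0}w\|+\|1_{\varrho>\varrho_0}qw\|
\le\varrho_0+C_1+\tfrac12\|w\|.
\ee
Thus $\|\varrho_\eta u\|\le2\varrho_0+3C_1$, and the limit $\eta\to0$ proves
(\ref{size}).

\paragraph*{Scattering states.}
Write each state as $\psi=\hat\psi|0\rangle$, with $\hat\psi$ built from creation
operators, and put $\psi\vee\psi'=\hat\psi\hat\psi'|0\rangle$. Choose $K$ at least
as large as the sum of the maximal plus momenta of the factors. The product is
then bounded, because the number of particles is. The failure of an operator $A$
to obey the Leibniz rule is measured by
\be
\partial A(\psi_1,\dots,\psi_n)=A(\psi_1\vee\dots\vee\psi_n)
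-\sum_j\psi_1\vee\dots\vee A\psi_j\vee\dots\vee\psi_n.
\ee
Call a family of packets \emph{separated} if the supports of the $\chi_j$ are
disjoint, and let $3d$ be their least mutual distance. For such a family put
\be
\psi_j(\tau)=e^{-i\tau H^\De}\psi_j,\qquad
\Psi(\tau)=e^{i\tau H^\De}\,[\psi_1(\tau)\vee\dots\vee\psi_n(\tau)].\label{Psi}
\ee
The packets and their product lie in the domain of $H_f$. Terms with one
annihilation operator obey the Leibniz rule. Therefore
$\|\Psi'(\tau)\|=\|\partial Y^{\De\dagger}(\psi_1(\tau),\dots,\psi_n(\tau))\|$,
and the divergent counterterm has dropped out.

Let $n_j(b)=\sum_\alpha\int dk^+\|a_\alpha(k^+,b)\psi_j(\tau)\|^2$ be the
transverse density of constituents. Let $\Lambda_j$ be the open $d$-neighborhood
of the support of $\chi_j$. For $|\tau|\ge1$,
\be
\sup_bn_j(b)\le C\tau^{-2},\qquad
\int_{b\notin\tau\Lambda_j}d^2b\,n_j(b)\le C\tau^{-2}.\label{dens}
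\ee
To prove this, note that at fixed $P^+$ the state is a free two-dimensional
Schr\"odinger wave $\varphi(\bar b,\tau)$ times an internal vector in the range
of $q$. The density is the convolution of $|\varphi|^2\le C\tau^{-2}$ with a
measure of mass at most $(K/\ve)\|u(P^+)\|^2$. Integration over $P^+$ gives the
first bound. A constituent can lie outside $\tau\Lambda_j$ only if $\bar b/\tau$
is at least $d/2$ away from the support of $\chi_j$, or if
$\varrho\ge\ve d|\tau|/2K$. The first event has probability $O(\tau^{-2})$, by
integration by parts in the Fourier integral for $\varphi$. So has the second, by
(\ref{size}) and Chebyshev's inequality.

For $i\ne j$ it follows that
\be
O_{ij}(y):=\int d^2b\,n_i(b+y)\,n_j(b)\le C\tau^{-4}\langle y\rangle^2.
\label{overlap}
\ee
Indeed, if $|y|<d|\tau|$, then $b+y\notin\tau\Lambda_i$ or
$b\notin\tau\Lambda_j$, and both parts of (\ref{dens}) apply. For larger $|y|$
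the first part suffices.

In $\partial Y^{\De\dagger}$ the vertex annihilates one constituent of $\psi_i$
and one of $\psi_j$, at relative position $y$. At fixed $y$, bound the creation
operator using the bound on particle number, and apply the Schwarz inequality to
the integral over $x$. The result is at most $CO_{ij}(y)^{1/2}$. Hence
\be
\|\Psi'(\tau)\|\le C\sum_{i\ne j}\int d^2y\,|\check r_\De(y)|\,O_{ij}(y)^{1/2}
\le C\tau^{-2}.\label{cook}
\ee
The constant is independent of $\De$, because
$\int d^2y\,\langle y\rangle|\check r_\De(y)|\le C$. The limits
$\Psi^\pm=\Psi(\pm\infty)$ therefore exist, and
\be
\|\Psi(\pm\tau)-\Psi^\pm\|\le C/\tau,\qquad\tau\ge1.\label{tail}
\ee

\paragraph*{Removal of the cutoff.}
Define $\Psi^\infty(\tau)$ by (\ref{Psi}) with $H^\infty$. By (\ref{evol}),
$\|\Psi^\De(\tau)-\Psi^\infty(\tau)\|\le C(1+|\tau|)\De^{-1/2}$. The integrated
form of (\ref{cook}) thus passes to the limit, and (\ref{tail}) holds for
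$\De=\infty$ as well. Comparing the two theories at $\tau=\De^{1/4}$ gives
\be
\|\Psi^{\De,\pm}-\Psi^{\infty,\pm}\|\le C\De^{-1/4}.\label{rate}
\ee

\paragraph*{Wave operators.}
From here on $\De\le\infty$. Let $E(\Lambda)$ project on states with all
constituents in $\Lambda\subset\mathbb R^2$. Suppose that $\chi$ in
(\ref{packet}) is square integrable and vanishes outside an open set $\Lambda$.
Then, for each $s\ge0$,
\be
\lim_{\tau\to\pm\infty}\|[1-E(\tau\Lambda)]\,U_s^\dagger\psi(\tau)\|=0.\label{loc}
\ee
Indeed, at fixed $P^+$ the internal vector stays in a compact set, since $q$ has
finite rank. Thus $\varrho/\tau\to0$ in probability, while the distribution of
$\bar b/\tau$ tends to that of the velocity. Dominated convergence in $P^+$ gives
(\ref{loc}).

Take two separated families, $\psi_1,\dots,\psi_n$ and
$\tilde\psi_1,\dots,\tilde\psi_m$. Cut the velocity plane into squares so small
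that each meets at most one support from each family, and split the packets
accordingly. By (\ref{loc}) each piece becomes localized in its dilated square.
The Fock space factorizes over disjoint regions, and no piece has a vacuum
component. Two products of pieces are thus asymptotically orthogonal unless they
occupy the same squares, in which case their scalar product factorizes. Summing
over the pieces gives
\be
\langle\tilde\Psi^\pm|\Psi^\pm\rangle=\delta_{mn}\sum_{\pi\in S_n}\prod_j
\langle\tilde\psi_{\pi(j)}|\psi_j\rangle.
\ee
This is the scalar product of the Fock space over $\mathfrak h$. Separated
families span a dense subspace of that space, because coinciding velocities have
measure zero. The maps $(\psi_1,\dots,\psi_n)\mapsto\Psi^\pm$ therefore extend to
isometries $\Omega^\pm$ on it. The S matrix is $S=\Omega^{+\dagger}\Omega^-$.

\paragraph*{Other interactions.}
At fixed regularization, the interaction may be any Hermitian $V_0=W(v)$ that is
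regular on each $\cF_K$. The flow exists by (\ref{mild}) and (\ref{apriori}).
Only two other steps used the form of the vertex. Relative positions act on a
regular coefficient as derivatives, so the Hilbert--Schmidt bound survives
multiplication by any polynomial in them. The change of $\varrho_\eta$ at a
vertex is at most the largest distance between its legs. Thus
$[V_0,\varrho_\eta]$ is uniformly bounded, which gives (\ref{size}). In each term
of $\partial V_0$ the kernel acts on constituents of two different packets, at
some relative position $y$. Since $v\langle y\rangle^4$ is bounded, such a term
is at most $C[\int d^2y\,\langle y\rangle^{-8}O_{ij}(y)]^{1/2}\le C\tau^{-2}$.
This replaces (\ref{cook}).

\section{Scattering in terms of $\cH_t$}\label{sec:eff}

The physical particles of $\cH_t$ form the space
$\mathfrak h_t=U_t^\dagger\mathfrak h$. The vector $U_t^\dagger\psi$ consists of
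the wave functions of the particle $\psi$ in terms of effective constituents. The
analogue of (\ref{Psi}) is
\be
\Psi_t(\tau)=e^{i\tau\cH_t}\bigvee_j e^{-i\tau\cH_t}U_t^\dagger\psi_j
=U_t^\dagger e^{i\tau H^\De}\,U_t\bigvee_jU_t^\dagger\psi_j(\tau).\label{Psit}
\ee
Unitarity of $U_t$ is not enough to compare it with (\ref{Psi}), since $U_t$ does
not preserve the product $\vee$. It remains to show that $U_t$ does so
asymptotically. This is the present form of Ekstein's condition.

Let $A\in\cC$, and let $\zeta_1,\dots,\zeta_n$ have their constituents in regions
at mutual distances greater than $l$. Then
\be
\|\partial A(\zeta_1,\dots,\zeta_n)\|\le o(1)\prod_j\|\zeta_j\|\qquad(l\to\infty).
\label{cluster}
\ee
The left-hand side is at most $C\|A\|\prod_j\|\zeta_j\|$, so it is enough to
treat a regular $A=W(v)$. Let $\Theta$ project on configurations of diameter at
most $l$. The operator $W(v\Theta)$ cannot annihilate constituents of two
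different factors, so it contributes nothing. The rest satisfies
$\|v(1-\Theta)\|\le C_A/l$, because $v$ times any relative position is bounded.
This proves (\ref{cluster}).

Differentiating $U_s\bigvee_jU_s^\dagger\psi_j(\tau)$ with respect to $s$ gives
\be
\Big\|U_t\bigvee_jU_t^\dagger\psi_j(\tau)-\bigvee_j\psi_j(\tau)\Big\|
\le\int_0^tds\,\big\|\partial G_s\big(U_s^\dagger\psi_1(\tau),\dots,
U_s^\dagger\psi_n(\tau)\big)\big\|.
\ee
For each $s>0$ the generator $G_s$ lies in $\cC$. By (\ref{loc}) and
(\ref{cluster}) the integrand tends to zero as $\tau\to\pm\infty$. It is bounded
by $Cs^{-3/4}$, so the integral tends to zero too. Equation (\ref{Psit}) now gives
\be
\lim_{\tau\to\pm\infty}\Psi_t(\tau)=U_t^\dagger\Psi^\pm.
\ee
These limits define isometries $\Omega_t^\pm$ on the Fock space over
$\mathfrak h_t$, and $S_t=\Omega_t^{+\dagger}\Omega_t^-$. Let $\Gamma_t$ map each
asymptotic particle $\psi$ separately to $U_t^\dagger\psi$. It identifies the two
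descriptions of the same particle. For a non-degenerate mass it only fixes the
phase convention for the eigenvector.

Together with Secs.~\ref{sec:flow} and \ref{sec:bare}, this proves the following.

\medskip\noindent{\bf Theorem.} {\it Fix $\ve>0$ and any masses, coupling
constants and finite part $c$ in (\ref{H})--(\ref{ct}).
\begin{enumerate}
\item[(i)] For every finite $\De$, the RGPEP equation has a solution for all
$t\ge0$. For every $t>0$, the operators $V_t^\De$ and $U_t^\De$ converge in norm
on each $\cF_K$, with an error $O(\De^{-1/2})$. The limits do not depend on $r$.
\item[(ii)] For every $\De\le\infty$ and $t>0$, the bare and effective wave
operators exist and are isometric on the Fock space of all physical particles,
bound states included. They satisfy
\be
\Omega_t^\pm\Gamma_t=U_t^\dagger\Omega^\pm,\qquad\Gamma_t^\dagger S_t\Gamma_t=S.
\ee
\item[(iii)] Take separated families of incoming and outgoing packets of the
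theory with $\De=\infty$. The corresponding S-matrix element at cutoff $\De$
differs from its value at $\De=\infty$ by $O(\De^{-1/4})$, uniformly in $t$.
\end{enumerate}
At fixed regularization, the existence statement in (i) and all of (ii) hold for
every regular Hermitian interaction.}

\section{Example: a bound state at strong coupling}

Take a field $e$ of mass $1$ and a field $a$ of mass $m_a>2$. Let $g_{eea}=g$ be
the only coupling, and put $c=0$. For $2\ve<P^+<3\ve$ there are at most two
constituents, and neither member of a pair can split. The states $a$ and $ee$
then form a sector of the Lee type \cite{Lee}. Eliminating the $ee$ component and
letting $\De\to\infty$ gives the propagator $1/{\cal D}(z)$ of $a$ at invariant
mass squared $z$, where
\begin{align}
{\cal D}(z)&=z-m_a^2-\frac{g^2}{32\pi^3}\int dx\,d^2\kappa
\left[\frac1{\kappa^2+1}-\frac1{\kappa^2+1-x(1-x)z}\right]\nonumber\\
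&=z-m_a^2-\frac{g^2}{32\pi^2}\int dx\,\ln[1-x(1-x)z].
\end{align}
The elastic $ee$ amplitude is $g^2/{\cal D}(z+i0)$, so the limiting S matrix is
not trivial. Its lowest order is an annihilation amplitude of the kind examined
in \cite{W}.

Below the threshold $z=4$ the function ${\cal D}$ is increasing, and
${\cal D}(0)<0$. It has a zero there precisely when
\be
g^2\int_{\ve/P^+}^{1-\ve/P^+}dx\,\big|\ln|1-2x|\big|>16\pi^2(m_a^2-4).
\ee
This zero is an isolated eigenvalue of $M^2$. It describes a bound state that is
absent at weak coupling and so lies outside the perturbative theorem. A collision
of two such states has $P^+>4\ve$ and involves sectors with four or more
constituents. The theorem shows that its elastic and break-up amplitudes exist,
are independent of $\lambda$, and converge when $\De\to\infty$.

\section{Consequences}

The counterterm (\ref{ct}) is of second order and is found from the effective
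Hamiltonian alone. By parts (i) and (iii), it removes the ultraviolet divergences
from the exact S matrix at any coupling. No further counterterm is needed in
channels with bound states.

The proof also bounds the error of the second-order Hamiltonian
$\cH_t^{[2]}=H_f+V_t^{(1)}+V_t^{(2)}$, which is the kind of approximation used in
practice \cite{SGL}. Put $\eta_\lambda=\lambda^{-1}\ln\lambda$. For any coupling
and all sufficiently large $\lambda$, Eq.~(\ref{rem}) gives
\be
\|\cH_t-\cH_t^{[2]}\|_K\le C\eta_\lambda,
\ee
uniformly in $\De$. The exact and approximate spectra of $M^2$ are therefore
within a distance $C\eta_\lambda$ of each other.

Amplitudes can be approximated as well. Form (\ref{Psi}) using $\cH_t^{[2]}$ and
its own spectral projections, with the same $\chi_j$ and $u_j$. By (\ref{U}) and
Duhamel's formula, the result differs from $\Psi(\tau)$ by at most
$C(1+|\tau|)\eta_\lambda$. Choose $\tau=\pm\eta_\lambda^{-1/2}$ and use
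(\ref{tail}). The scalar product of these two finite-time states gives the exact
amplitude with an error $O(\eta_\lambda^{1/2})$.

\section{Conclusions}

For cubic scalar theories in $3+1$ dimensions with $k^+\ge\ve$, the RGPEP
Hamiltonians exist exactly, at all scales and without an ultraviolet cutoff. They
describe the same collisions of dressed quanta and bound states as the bare
Hamiltonian. For these theories the equivalence found in \cite{W}, and both of
its corollaries, thus hold beyond perturbation theory.

The constants depend on $K/\ve$, and I make no claim about the limit $\ve\to0$ or
about Lorentz covariance, which this cutoff breaks. Particles with masses
embedded in the continuum are not treated. Asymptotic completeness, and with it
the unitarity of $S$, is not proved, although part (ii) shows that each of these
properties holds at one scale only if it holds at all scales. Finally, the
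removal of $\De$ relies on the first-order interaction growing more slowly than
$t^{-1/2}$ as $t\to0$. Theories with dimensionless couplings, such as Yukawa
theory and QCD, lie on this borderline and require a further argument.

\end{document}
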